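\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\G{{\mathfrak G}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Res{\mathrm{Res}}
\def\fchar{\mathrm{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Endomorphisms in $\ell$-adic algebraic envelopes]
{Endomorphisms of abelian varieties in $\ell$-adic algebraic envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Suppose that $A$ is an abelian variety over a field $F$ that is
finitely generated over its prime field. For a prime
$\ell \neq \fchar(F)$, write $\G_\ell(F,A)$ for the Zariski closure of
the image of Galois acting on the Tate module $V_\ell(A)$, and
$\G_\ell(F,A)^0$ for its identity component. Silverberg and Zarhin
(Theorems 3.1 and 3.2 of \cite{SZ}) showed that if $F$ is a global field
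or has characteristic zero, then an element of finite order in the
center of $\End(A) \otimes \Q$ that lies in $\G_\ell(F,A)^0(\Q_\ell)$ for
one $\ell$ does so for every $\ell$. In characteristic zero this is a
prediction of the Mumford-Tate Conjecture. In \S\ref{indep} we give a
direct proof of their theorem. The proof is the same in all
characteristics, and shows that the whole intersection of
$\End(A) \otimes \Q$ with $\G_\ell(F,A)^0(\Q_\ell)$ is independent of
$\ell$, for every finitely generated field $F$.

The proof in \cite{SZ} realizes the group of central elements of finite
order as a Galois group over $F$, and twists $A$ (or, in positive
characteristic, its $\ell$-adic representations) by the resulting
character. The comparison of different primes is then supplied by a
theorem of Serre \cite{ribet} and its generalization by Larsen and Pink
(Proposition 6.14 of \cite{LP}), which say that the extension of $F$
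needed to make the algebraic envelope connected is the same for all
$\ell$.

We replace both the twisting and those theorems by an application of the
Chinese Remainder Theorem (Lemma \ref{open}). If an endomorphism $z$
lies in $\G_\ell(F,A)$ and $d$ is given, this lemma and the Chebotarev
density theorem yield a reduction of $A$ on which
$$z^{\otimes j} = P(\pi^{\otimes j}) \quad \text{for } 0 \le j \le d,$$
where $\pi$ is the Frobenius endomorphism and $P \in \Q[t]$. These
identities do not involve $\ell$. At any other prime, they force $z$ to
satisfy every equation of degree at most $d$ that holds on the powers of
$\pi$. Besides Chebotarev's theorem we use only basic properties of
endomorphisms and reductions of abelian varieties. We do not need
compatible systems, the absolute values of Frobenius eigenvalues, the
theorems of Faltings and Zarhin, or the structure theory of reductive
groups.

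The idea of passing between primes through a Frobenius element chosen in
a Zariski open set is due to Serre, in his theory of Frobenius tori
(\cite{ribet}; see also \cite{Chin}). Over a number field, the result
could also be deduced from his theorem that some Frobenius tori are
maximal. We avoid that theorem by testing one equation at a time and
letting the Frobenius element depend on the equation. The displayed
identities are a multiplicative analogue, in bounded degree, of
Chevalley's notion of a replica \cite{Chevalley}.

See \cite{connext} for more on twists and connectedness. See \cite{CLV}
for the use of Frobenius endomorphisms to recover the center of
$\End(A) \otimes \Q$, assuming the Mumford-Tate Conjecture.

\section{Definitions, notation, and lemmas}
\label{notation}

We write $F^s$ and $\bar F$ for separable and algebraic closures of a
field $F$. Suppose $A$ is an abelian variety over $F$. Its ring of
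$F$-endomorphisms is $\End_F(A)$, and we put $\End(A) = \End_{F^s}(A)$,
$\End^0_F(A) = \End_F(A) \otimes \Q$, and
$\End^0(A) = \End(A) \otimes \Q$. For a prime $\ell \neq \fchar(F)$, let
$$\rho_\ell : \Gal(F^s/F) \to \Aut(V_\ell(A))$$
be the representation on the rational Tate module. Thus $\G_\ell(F,A)$
is the Zariski closure of the image of $\rho_\ell$ in
$\Aut(V_\ell(A))$. Concretely, an automorphism of $V_\ell(A)$ belongs to
$\G_\ell(F,A)(\Q_\ell)$ exactly when it is a zero of every polynomial
function on $\End(V_\ell(A))$ that vanishes on the image of $\rho_\ell$.
When the prime needs to be indicated, we write $z_\ell$ for the action
of $z \in \End^0(A)$ on $V_\ell(A)$.

We quote two classical theorems.

\begin{thm}
\label{faithful}
If $B$ is an abelian variety over a field $k$, then $\End^0_k(B)$ is a
finite-dimensional semisimple $\Q$-algebra, and for each prime
$\ell \neq \fchar(k)$ the natural map
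$\End^0_k(B) \otimes_\Q \Q_\ell \to \End(V_\ell(B))$ is injective.
\end{thm}

\begin{proof}
See \S12 of \cite{Milne}, especially Theorem 12.5.
\end{proof}

Suppose $R$ is an integrally closed domain that is finitely generated as
a ring, $F$ is its field of fractions, and $R^s$ is its integral closure
in $F^s$. If $w$ is a maximal ideal of $R^s$, then $k = R/(w \cap R)$ is
a finite field. A {\em Frobenius element} at $w$ is an element of
$\Gal(F^s/F)$ that preserves $w$ and acts on $R^s/w$ by
$x \mapsto x^{\#k}$.

\begin{thm}[Chebotarev density theorem]
\label{cheb}
If $R$ and $F$ are as above and $F$ is infinite, then the Frobenius
elements at the maximal ideals of $R^s$ form a dense subset of
$\Gal(F^s/F)$.
\end{thm}

\begin{proof}
Apply Theorem 7 of \cite{zeta} (see also Appendix B of \cite{Pink}) to
each finite Galois extension of $F$.
\end{proof}

\begin{lem}
\label{reduce}
Suppose $A$ is an abelian variety over a finitely generated field $F$,
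$z \in \End^0_F(A)$, $\ell$ and $\ell'$ are primes different from
$\fchar(F)$, and $U$ is a non-empty open subset of $\Gal(F^s/F)$. Then
there are an element $\sigma \in U$, an abelian variety $B$ over a
finite field $k$, and elements $\pi, u \in \End^0_k(B)$ such that, for
both $\lambda = \ell$ and $\lambda = \ell'$, some isomorphism
$V_\lambda(A) \cong V_\lambda(B)$ carries $\rho_\lambda(\sigma)$ to
$\pi_\lambda$ and $z_\lambda$ to $u_\lambda$.
\end{lem}

\begin{proof}
If $F$ is finite, then $U$ contains a positive power of the Frobenius
automorphism. Take $B = A$, $u = z$, and $\pi$ the same power of the
Frobenius endomorphism.

Suppose $F$ is infinite. Choose a finitely generated ring $R$ with field
of fractions $F$. After inverting a non-zero element, we may assume that
$R$ is integrally closed and contains $1/\ell\ell'$, that $A$ extends to
an abelian scheme $\mathcal A$ over $R$, and that a non-zero integer
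multiple of $z$ extends to an endomorphism of $\mathcal A$. By Theorem
\ref{cheb}, $U$ contains a Frobenius element $\sigma$ at some $w$. Let
$B$ be the fiber of $\mathcal A$ over $k = R/(w \cap R)$, let $\pi$ be
its Frobenius endomorphism, and let $u$ be the reduction of $z$. The
$\lambda^r$-torsion of $\mathcal A$ is finite \'etale over $R$ for every
$r$, so reduction modulo $w$ is an isomorphism
$V_\lambda(A) \cong V_\lambda(B)$. It carries $z_\lambda$ to
$u_\lambda$. It carries $\rho_\lambda(\sigma)$ to $\pi_\lambda$, since
both $\sigma$ and $\pi$ raise the coordinates of a reduced point to the
power $\#k$.
\end{proof}

We call a linear operator {\em semisimple} if it is diagonalizable over
an algebraic closure. The next lemma says that such an operator is a
polynomial in every nearby operator that commutes with it.

\begin{lem}
\label{open}
Suppose $W$ is a finite-dimensional vector space over a field $K$ of
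characteristic zero, $s \in \End(W)$ is semisimple, and $C$ is the
centralizer of $s$ in $\End(W)$. Then there is a polynomial function
$D : C \to K$ such that:
\begin{enumerate}
\item[{(i)}] $D(s) \neq 0$, and
\item[{(ii)}] if $x \in C$ and $D(x) \neq 0$, then $s \in K[x]$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $W \otimes \bar K = \bigoplus_a W_a$, where $a$ runs through the
eigenvalues of $s$ and $W_a$ is the eigenspace. Each $x \in C$ preserves
$W_a$; let $P_{a,x}(t)$ be its characteristic polynomial there. Take the
product of resultants
$$D(x) = \prod_{a \neq b} \Res(P_{a,x},P_{b,x})$$
over the ordered pairs of distinct eigenvalues. This is a polynomial in
$x$, and it is defined over $K$ because $\Gal(\bar K/K)$ permutes the
factors. Since $P_{a,s}$ is a power of $t-a$, we have (i).

If $D(x) \neq 0$, then the $P_{a,x}$ are pairwise coprime. By the Chinese
Remainder Theorem, some $P \in \bar K[t]$ satisfies
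$P \equiv a \pmod{P_{a,x}}$ for all $a$. By the Cayley-Hamilton Theorem,
$P(x) = s$. Thus $s$ is in the $\bar K$-span of the powers of $x$, and
hence in their $K$-span.
\end{proof}

Finally, suppose $E$ is a finite-dimensional algebra over a field $K$,
$x \in E$, and $d$ is a positive integer. With tensor products taken
over $K$, put
$$E^{[d]} = K \times E \times E^{\otimes 2} \times \cdots \times
E^{\otimes d}, \qquad
x^{[d]} = (1,x,x^{\otimes 2},\ldots,x^{\otimes d}).$$
Then $(xy)^{[d]} = x^{[d]}y^{[d]}$. The coordinates of $x^{[d]}$ are the
monomials of degree at most $d$ in the coordinates of $x$, so every
polynomial of degree at most $d$ in $x$ is a linear function of
$x^{[d]}$. When $E = \End(V)$, we view $E^{[d]}$ as a subalgebra of
$\End(\bigoplus_{j=0}^d V^{\otimes j})$. In this case $x^{[d]}$ is
semisimple whenever $x$ is.

\section{$\ell$-independence}
\label{indep}

We first treat the endomorphisms defined over the ground field. No
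connectedness hypothesis is needed.

\begin{thm}
\label{main}
Suppose $A$ is an abelian variety over a finitely generated field $F$.
Then the subset $\End^0_F(A) \cap \G_\ell(F,A)(\Q_\ell)$ of
$\End^0_F(A)$ is the same for all primes $\ell \neq \fchar(F)$.
\end{thm}

\begin{proof}
Suppose $z \in \End^0_F(A)$ and $z_\ell \in \G_\ell(F,A)(\Q_\ell)$. The
algebra $\End^0_F(A)$ commutes with the image of $\rho_\ell$, hence with
its Zariski closure. By Theorem \ref{faithful}, $z$ therefore lies in the
center of $\End^0_F(A)$, which is a product of number fields. So
$z_\ell$ is semisimple. Also $z$ is invertible, since $z_\ell$ is.

Let $\ell' \neq \fchar(F)$ be another prime, and let $f$ be a polynomial
function on $\End(V_{\ell'}(A))$ that vanishes on the image of
$\rho_{\ell'}$. It suffices to show that $f(z_{\ell'}) = 0$. Fix a
positive integer $d \ge \deg(f)$.

Let $D$ be the function that Lemma \ref{open} attaches to
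$$W = \bigoplus_{j=0}^d V_\ell(A)^{\otimes j} \quad \text{and} \quad
s = z_\ell^{[d]}.$$
Then $g \mapsto D(g^{[d]})$ is a polynomial function on the centralizer
of $z_\ell$ in $\End(V_\ell(A))$, a linear subspace that contains the
image of $\rho_\ell$. This function is non-zero at $z_\ell$, which is in
the Zariski closure of that image. Therefore the open set
$$U = \{\sigma \in \Gal(F^s/F) : D(\rho_\ell(\sigma)^{[d]}) \neq 0\}$$
is non-empty. Choose $\sigma \in U$, $B$, $k$, $\pi$, and $u$ as in Lemma
\ref{reduce}, and let $E = \End^0_k(B)$.

Identify $V_\ell(A)$ with $V_\ell(B)$ as in that lemma. Taking tensor
powers of the injection in Theorem \ref{faithful} gives an injection
$$E^{[d]} \otimes_\Q \Q_\ell \hookrightarrow \End(W),$$
which sends $u^{[d]}$ to $s$ and $\pi^{[d]}$ to
$\rho_\ell(\sigma)^{[d]}$. By Lemma \ref{open}ii, $u^{[d]}$ is a
$\Q_\ell$-linear combination of powers of $\pi^{[d]}$. All these
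elements lie in the $\Q$-vector space $E^{[d]}$, so the coefficients can
be taken rational:
$$u^{[d]} = \sum_{i=0}^n c_i\,(\pi^i)^{[d]} \quad \text{in } E^{[d]},
\qquad c_0,\ldots,c_n \in \Q.$$
Now let $E$ act on $V_{\ell'}(B) \cong V_{\ell'}(A)$. The identity
becomes
$$z_{\ell'}^{[d]} = \sum_{i=0}^n c_i\,\rho_{\ell'}(\sigma^i)^{[d]}.$$
Since $f(g)$ is a linear function of $g^{[d]}$, we conclude that
\[
f(z_{\ell'}) = \sum_{i=0}^n c_i\, f(\rho_{\ell'}(\sigma^i)) = 0.
\qedhere
\]
\end{proof}

\begin{cor}
\label{conn}
Suppose $A$ is an abelian variety over a finitely generated field $F$,
and $\mu_A$ is the group of central elements of finite order in
$\End^0(A)$. Then the groups
$$\End^0(A) \cap \G_\ell(F,A)^0(\Q_\ell) \quad \text{and} \quad
\mu_A \cap \G_\ell(F,A)^0(\Q_\ell)$$
do not depend on the prime $\ell \neq \fchar(F)$.
\end{cor}

\begin{proof}
Fix $z \in \End^0(A)$ and primes $\ell, \ell' \neq \fchar(F)$. Choose a
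finite extension $L$ of $F$ in $F^s$ such that $z \in \End^0_L(A)$ and
$\Gal(F^s/L)$ lies in the open subgroups
$\rho_\lambda^{-1}(\G_\lambda(F,A)^0(\Q_\lambda))$ for
$\lambda = \ell, \ell'$. Then $\G_\lambda(L,A)$ is a closed subgroup of
$\G_\lambda(F,A)^0$. It has finite index, because $L/F$ is finite, and so
it equals $\G_\lambda(F,A)^0$. By Theorem \ref{main} over $L$, the
element $z$ lies in $\G_\ell(F,A)^0(\Q_\ell)$ if and only if it lies in
$\G_{\ell'}(F,A)^0(\Q_{\ell'})$.
\end{proof}

Theorems 3.1 and 3.2 of \cite{SZ} are the assertion about $\mu_A$ in the
cases where the groups $\G_\ell(F,A)$ are connected and $F$ is,
respectively, a finitely generated field of characteristic zero and a
global function field.

\end{document}
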